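\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,latexsym,a4}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}

\newcommand{\mc}{\mathbb{C}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\mq}{\mathbb{Q}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\bw}{{\bf w}}
\newcommand{\Proof}{\noindent{\it Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{Semi-Classical Rigidity of the Quantum Hyperbolic Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The quantum hyperbolic invariants (QHI) of a $3$-manifold depend on an odd integer $N$ and on a holonomy representation $\rho$. One proves that their exponential growth in $N$ is generically independent of $\rho$. For every cusped hyperbolic $3$-manifold, and every branch of log-parameters over a component of its gluing variety, there is a single sequence which describes $N^{-1}\log|\Hh_N|$ at almost every point, with a power saving in the error, and which bounds it from above at every point. In particular the semi-classical limit is constant outside a pluripolar set. This rigidity had been established for the figure-eight knot complement. For closed triples $(W,L,\rho)$ one obtains a sharper result: the QHI at almost any two points of a component of the representation variety agree up to a power of $N$, and the exceptional set of the limit lies in a proper subvariety. One deduces that, for every cusped manifold and almost every $\rho$ in the geometric component, the limit is not the volume of $\rho$. The value of the limit is not determined here.
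\end{abstract}

\bigskip

\noindent \emph{Keywords: quantum dilogarithm, hyperbolic 3-manifolds, state sum invariants, volume conjecture, $q$-holonomic systems, plurisubharmonic functions.}

\section{Introduction}

Starting from Kashaev's state sums \cite{K1}, Baseilhac and Benedetti \cite{BB1} defined the quantum hyperbolic invariants $K_N(W,L,\rho)$ of a closed oriented $3$-manifold $W$, a link $L$ and a flat bundle $\rho$ with group the Borel subgroup $B$ of $SL(2,\mc)$. They singled out two main problems: to understand the QHI as functions of $\rho$, and to determine their behaviour when $N\to\infty$ (see also \cite[\S 7]{Oh}). In the wake of Kashaev's volume conjecture \cite{K2}, they proposed that the growth rate is a dilogarithmic function of a scissors congruence class attached to $\rho$, whose real content is a volume \cite{BB1,BB2}. The theory was then extended to $PSL(2,\mc)$-characters \cite{BB3} and to cusped hyperbolic manifolds \cite{BB4,BB5,BB6}.

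\smallskip

\noindent The two problems meet in the study of the \emph{semi-classical limit}
$$\Hh_\infty=\limsup_{N\to\infty}N^{-1}\log|\Hh_N|$$
of the QHI $\Hh_N$ as a function of $\rho$, a question left open in \cite{BB5}. The closest result to ours is the recent theorem of Baseilhac and Ben Aribi \cite{BBA}. For the figure-eight knot complement they compute the limit. It equals ${\rm Vol}(M)/2\pi$ or $0$ according to a parity condition, and it does not depend on $\rho$. They call the last property \emph{rigidity}. Independence of the character is also part of the conjecture of Bonahon, Wong and Yang on surface diffeomorphisms \cite{BWY}, whose invariants are related to the QHI of mapping tori \cite{BB7,GY}. The proof in \cite{BBA} reduces the state sum to one-dimensional integrals and deforms their contours explicitly. No such description is available for a general manifold. The present paper proves generic rigidity for all manifolds, without locating any saddle point.

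\medskip

\noindent{\bf Notations.} Throughout, $N=2m+1\geq 3$, $\zeta=e^{2\pi i/N}$ and $q=\zeta^{m+1}=-e^{\pi i/N}$, so that $q^2=\zeta$ and $q^N=1$. A \emph{cusped manifold} is an oriented, non-compact, complete hyperbolic $3$-manifold $M$ of finite volume. We write psh for plurisubharmonic, and we count the constant $-\infty$ as psh. The letters $C,c$ denote positive constants which do not depend on $N$.

\medskip

\noindent{\bf Description of the paper.} Fix an ideal triangulation of a cusped manifold $M$. The state sum $\Hh_N(l)$ depends on a solution of the gluing equations, which encodes $\rho$, and on a system $l$ of logarithms of this solution. Let $X$ be an irreducible subvariety of the gluing variety. A \emph{branch} over $X$ is the manifold obtained by analytic continuation of one such system along $X$; see \S\ref{sums}. Our main result is

\begin{teo}\label{main}
Let $\Cc$ be a branch over $X$. There exist $\delta>0$ and a sequence $\gamma_N\in[-\infty,+\infty)$, bounded from above, with the following properties. Put $\varepsilon_N=N^{-\delta}(1+|\gamma_N|)$.

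\smallskip
\noindent {\rm (1)} On every compact subset of $\Cc$ we have $N^{-1}\log|\Hh_N|\leq\gamma_N+\varepsilon_N$ for all large $N$.

\smallskip
\noindent {\rm (2)} For almost every $l\in\Cc$ we have $N^{-1}\log|\Hh_N(l)|\geq\gamma_N-\varepsilon_N$ for all large $N$.

\smallskip
\noindent {\rm (3)} For every infinite set $I$ of odd integers and every $l\in\Cc$,
$$\limsup_{N\in I}N^{-1}\log|\Hh_N(l)|\leq\limsup_{N\in I}\gamma_N\ ,$$
with equality when $l$ is outside a pluripolar set.

\smallskip
\noindent When $X$ is the geometric component, finitely many sequences $(\gamma_N)$ account for all the branches.
\end{teo}

\noindent If $\gamma_N=-\infty$, then (1) and (2) are understood to say that $\Hh_N$ vanishes on $\Cc$. There is no assumption on the number of cusps, and the triangulation need not be geometric. The two cases in \cite{BBA} show that different branches may have different limits.

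\smallskip

\noindent For closed triples no logarithms are involved, and more is true. Let $G$ be $B$ or $PSL(2,\mc)$, and let $H_N(W,L,\rho)$ be the state sum of \cite{BB1} or of \cite{BB3,BB4} respectively. Thus $K_N=H_N^N$ when $G=B$.

\begin{teo}\label{closed}
Let $R$ be an irreducible component of ${\rm Hom}(\pi_1(W),G)$. There exist $A>0$ and a sequence $h_N\geq0$ such that:

\smallskip
\noindent {\rm (1)} for every $\rho\in R$ there is $C(\rho)$ with $|H_N(W,L,\rho)|\leq C(\rho)h_N$ for all $N$;

\smallskip
\noindent {\rm (2)} for almost every $\rho\in R$ we have $|H_N(W,L,\rho)|\geq N^{-A}h_N$ for all large $N$;

\smallskip
\noindent {\rm (3)} outside a proper algebraic subset of $R$,
$$\limsup N^{-1}\log|H_N(W,L,\rho)|=\limsup N^{-1}\log h_N\ .$$
\end{teo}

\noindent In \S\ref{volconj} we draw the consequences for the volume conjecture. Its original form, with the volume of $\rho$ as the limit, fails for \emph{every} cusped manifold. The form suggested by \cite{BBA}, with ${\rm Vol}(M)$ as the limit, follows at almost every point of a branch from a lower bound at one point and an upper bound on one non-pluripolar set.

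We stress what is not proved. We do not identify the generic limit with ${\rm Vol}(M)/2\pi$, and we do not exclude that a given point, such as the hyperbolic holonomy, is exceptional. So the volume conjecture itself remains open.

\smallskip

\noindent Here is the idea of the proof. The functions $N^{-1}\log|\Hh_N|$ are psh and asymptotically bounded from above. On an algebraic variety a Liouville theorem would force their limits to be constant. But a branch is an infinite abelian covering of an algebraic variety, and such coverings can carry non-constant bounded subharmonic functions. By Lyons and McKean \cite{LM}, this already happens for the covering on which $\log w$ and $\log(1-w)$ are defined. In \S\ref{rec} we use recurrence relations to show that passing from one sheet to a neighbouring one increases the state sum by at most a power of $N$. In \S\ref{rig} we damp the distant sheets by a holomorphic Gaussian and push the result down to $X$, where a quantitative Liouville theorem (\S\ref{psh}) applies.

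The existence of the recurrences comes from the theory of Wilf and Zeilberger \cite{WZ} and Sabbah \cite{Sa}. The facts of pluripotential theory that we use are classical, and are stated in \S\ref{psh}. The Appendix contains the formulas for the tensors and the elementary estimates.

\section{Log-parameters and state sums}\label{sums}

We follow \cite{BB5} and \cite[\S 2]{BBA}. Let $T$ be an ideal triangulation of $M$ with tetrahedra $\Delta^1,\dots,\Delta^n$, endowed with a weak branching and an integral charge. Each $\Delta^j$ has a branching sign $*_j=\pm1$ and shape parameters $w^j_0,w^j_1,w^j_2\in\mc\setminus\{0,1\}$, where $w^j_{k+1}=(1-w^j_k)^{-1}$. Thurston's edge equations define the gluing variety $G(T)$.

\medskip

\noindent{\bf Log-parameters.} A system of log-parameters at $w\in G(T)$ consists of numbers
$$l^j_k=\log w^j_k+\pi i\,d^j_k\ ,\qquad d^j_k\in\mz\ ,$$
subject to one affine relation for each tetrahedron and one for each edge. The relation of $\Delta^j$ determines $l^j_2$, so we record only $l=(l^j_0,l^j_1)_j\in\mc^{2n}$. These systems form a covering $\Gg\to G(T)$. The signs $\epsilon^j_k=e^{l^j_k}/w^j_k$ are locally constant on it. The quantum shape parameters are the $N$-th roots
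$$\bw^j_k=\epsilon^j_k\,e^{l^j_k/N}$$
of the $w^j_k$. We put $u_j=\bw^j_0$ and $v_j=(\bw^j_1)^{-1}$, so that $u_j^N+v_j^N=1$.

It will be useful to forget all the edge conditions. This gives a complex $n$-manifold $\Oo\supset\Gg$, on which the $l^j_0$ are local coordinates. The group $\mz^{2n}$ acts on $\Oo$ by $l\mapsto l+2\pi i\lambda$, preserving the shapes and the signs. On $\Oo$ we use the weight
\begin{equation}\label{weight}
\varphi=\frac12\log\Bigl(1+\sum_{j}\sum_{k=0,1}\bigl(|w^j_k|^2+|w^j_k|^{-2}\bigr)\Bigr)\ .
\end{equation}
It depends only on $w$, and $|{\rm Re}\,l|\leq C\varphi$.

\medskip

\noindent{\bf Branches.} Given an irreducible subvariety of $G(T)$, we replace it by a resolution of singularities, which we denote by $X$. So $X$ is a connected, smooth, quasi-projective variety. A \emph{branch} is a connected component $\Cc$ of the pull-back of $\Gg$ to $X$. The signs are constant on $\Cc$. Hence $\pi:\Cc\to X$ is a Galois covering, whose deck transformations are the translations by $2\pi i\Gamma$ for some subgroup $\Gamma\subset\mz^{2n}$. We view functions on $\Oo$ as functions on $\Cc$.

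\medskip

\noindent{\bf The state sum.} When $u^N+v^N=1$ and $uv\ne0$, let $\omega(u,v|x)$ be the function of $x\in\mz$ defined by
$$\omega(u,v|0)=1\ ,\qquad \omega(u,v|x)=\frac{v}{1-u\zeta^x}\ \omega(u,v|x-1)\ .$$
It has period $N$. Set $\omega_j(x)=\omega(u_j,v_j|x)$ if $*_j=1$, and $\omega_j(x)=\omega(u_j/\zeta,v_j|x)$ if $*_j=-1$. As explained in the Appendix, there are an integer $d\geq n$ and an integral quadratic form $Q$ in $d$ variables, both independent of $N$, such that
\begin{equation}\label{statesum}
\Hh_N(l)=A_N(l)\sum_{x\in(\mz/N)^d}q^{Q(x)}\prod_{j=1}^n\omega_j(x_j)^{*_j}\ .
\end{equation}
Here $A_N$ is an explicit factor, locally holomorphic and nowhere zero. The formula makes sense on all of $\Oo$. Over the geometric component it computes, up to a root of unity, the invariant denoted by $\Hh_N(M,\rho,h_\rho,k_c)$ in \cite{BBA}.

For $\lambda=(a_j,b_j)_j\in\mz^{2n}$ we define a holomorphic function on $\Oo$ by
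$$S_N^\lambda(l)=\sum_{x\in(\mz/N)^d}q^{Q(x)}\prod_{j=1}^n\zeta^{-*_jb_jx_j}\,\omega_j(x_j+a_j)^{*_j}\ .$$

\begin{lem}\label{basic}
{\rm (a)} The function $F_N=\log|\Hh_N|$ is psh on $\Oo$.

\noindent {\rm (b)} We have $F_N\leq C(N+\varphi)$.

\noindent {\rm (c)} For every $\lambda\in\mz^{2n}$ we have $|\Hh_N(l+2\pi i\lambda)|=|A_N(l)|\,|S_N^\lambda(l)|$.
\end{lem}

\noindent The proof is in the Appendix. The \emph{reduced} QHI of \cite{BB6} differ from $\Hh_N$ by a factor whose modulus is locally bounded above and below, uniformly in $N$. So parts (1)--(3) of Th.~\ref{main} apply to them as well.

\section{Recurrence relations}\label{rec}

From now on a branch $\pi:\Cc\to X$ is fixed. We say that a function of $(l,\hbar)$ is \emph{elementary} if it is a finite sum of terms
$$\hbar^s\,p(w)\,e^{\hbar(\pi ik+\nu\cdot l)}\ ,$$
where $s\geq0$, $k\in\mz$, $\nu\in\mz^{2n}$, and $p$ is a polynomial in the shape parameters.

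\begin{prop}\label{recurrence}
For every $\lambda\in\mz^{2n}$ there are $r\geq0$ and elementary functions $P_0,\dots,P_r$ such that $P_r$ is not identically zero on $\Cc\times\mc$ and
\begin{equation}\label{receq}
\sum_{k=0}^rP_k(l,1/N)\,S_N^{k\lambda}(l)=0
\end{equation}
for all $l\in\Cc$ and all $N$.
\end{prop}

\Proof \emph{Step 1: a relation on $\Oo$.} For the moment let $q,u_j,v_j$ be indeterminates, with $\zeta=q^2$, and put $\mathbb K=\mq(u_j,v_j)(q)$. Let $\mathcal A$ be the $\mathbb K$-algebra generated by the multiplications $Y_k^{\pm1}=q^{\pm x_k}$ and the shifts $\sigma_k^{\pm1}$ of the variables $x_1,\dots,x_d$. Let $t$ be the summand in (\ref{statesum}), regarded as a symbol on which the shifts act by rational multipliers, and let $V=\mathcal A\,t$.

The multipliers of $t$ are monomials, times factors $(1-u_jq^{2e}Y_j^2)^{\pm1}$ with $e\in\mz$. Consider the span of the elements $Y^b\sigma^yt$ with $|b|,|y|\leq D$. After dividing by $t$ and clearing a common denominator, it consists of Laurent polynomials in $Y$ of degree $O(D)$. So it has dimension $O(D^d)$, which says that $V$ is holonomic. We now use the following theorem: \emph{for a holonomic $\mathcal A$-module $V$, the quotient $V/\sum_k(\sigma_k-1)V$ has finite dimension over $\mathbb K$.} It is the stability of holonomicity under direct images (\cite{Sa}; see also \cite{GL}).

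The summand $t^\lambda$ of $S_N^\lambda$ is a monomial times a shift of $t$, so it lies in $V$. Hence there is a relation
$$\sum_k\widetilde P_k(q,u,v)\,t^{k\lambda}=\sum_{j=1}^d(\sigma_j-1)\,t_j\ ,$$
in which the $\widetilde P_k$ are not all zero. After clearing denominators, the $\widetilde P_k$ are polynomials, and each $t_j$ is a combination of elements $Y^b\sigma^yt$ with polynomial coefficients.

Divided by $t$, this is an identity between rational functions whose denominators are products of monomials and of factors $1-u_jq^{2e}Y_j^2$. These do not vanish when $q=\zeta^{m+1}$, $Y=q^x$ and $u,v$ come from a point of $\Oo$, because $u_j^N\neq1$. So we may specialize. All the terms become $N$-periodic in $x$, and summing over $(\mz/N)^d$ kills the right-hand side.

Let $\Oo'$ be the connected component of $\Oo$ which contains the image of $\Cc$. Substitute
$$q=-e^{\pi i\hbar}\ ,\qquad u_j=\epsilon^j_0\,e^{\hbar l^j_0}\ ,\qquad v_j=\epsilon^j_1\,e^{-\hbar l^j_1}$$
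in $\widetilde P_k$. We obtain elementary functions $\widetilde P_k(l,\hbar)$ such that
\begin{equation}\label{offshell}
\sum_k\widetilde P_k(l,1/N)\,S_N^{k\lambda}(l)=0\qquad\mbox{on }\Oo'\ .
\end{equation}
The functions $1,l^j_0,l^j_1$ are linearly independent on $\Oo'$. Therefore distinct monomials in $q,u,v$ give exponentials in $\hbar$ with distinct exponents, for generic $l$. It follows that the $\widetilde P_k$ are not all identically zero on $\Oo'\times\mc$.

\smallskip

\noindent\emph{Step 2: restriction to $\Cc$.} The edge relations may force all the $\widetilde P_k$ to vanish on $\Cc\times\mc$. Let $\partial_j=\partial/\partial l^j_0$. Since
$$\partial_jw^j_0=w^j_0\ ,\qquad \partial_jl^j_1=w^j_0w^j_1\ ,\qquad \partial_jw^j_1=w^j_0(w^j_1)^2\ ,$$
derivatives of elementary functions are elementary. Choose a multi-index $\alpha$ of least length such that some $\partial^\alpha\widetilde P_k$ is not identically zero on $\Cc\times\mc$. It exists because $\Oo'$ is connected. Apply $\partial^\alpha$ to (\ref{offshell}) and restrict to $\Cc$. By minimality, every term in which a derivative falls on $S_N^{k\lambda}$ disappears. So (\ref{receq}) holds with $P_k=\partial^\alpha\widetilde P_k$, where $r$ is the largest $k$ for which this function is not identically zero on $\Cc\times\mc$. \fin

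\noindent Fix a closed coordinate ball $U\subset X$ and a lift $\widetilde U\subset\Cc$. Fix a basis $\lambda_1,\dots,\lambda_s$ of $\Gamma$, and let $|\lambda|$ be the $\ell^1$-norm of $\lambda\in\Gamma$ in this basis. Apply Prop.~\ref{recurrence} to the $2s$ vectors $\pm\lambda_k$, and let $r$ bound the orders of the resulting relations. Set
\begin{equation}\label{beta}
K_0=\bigcup_{\lambda\in\Gamma,\ |\lambda|\leq sr}(\widetilde U+2\pi i\lambda)\ ,\qquad \beta_N=\max_{K_0}F_N\ .
\end{equation}
If $\beta_N=-\infty$, then $\Hh_N$ vanishes on an open set, hence on all of $\Cc$.

\begin{prop}\label{propagate}
There is $\delta_0\in(0,1/3)$ with the following property. Put $R=N^{\delta_0}$. For all large $N$ there is a set $E_N\subset U$, of at least half the measure of $U$, such that
$$F_N(l+2\pi i\lambda)\leq\beta_N+CR\log N$$
whenever $l\in\widetilde U$, $\pi(l)\in E_N$, $\lambda\in\Gamma$ and $|\lambda|\leq R$.
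\end{prop}

\Proof On $\widetilde U+2\pi i\Gamma$ the shapes and ${\rm Re}\,l$ are bounded. So all the coefficients $P_k(l,1/N)$ are bounded there. The point is to bound the leading coefficients from below.

Let $P$ be one of the $2s$ leading coefficients, and expand $P=\sum_a\hbar^ap_a$. Each $p_a$ is a polynomial of degree at most $a$ in $l$, whose coefficients are polynomials in $w$. Let $a$ be least such that $p_a\not\equiv0$ on $\Cc$. For $l\in\widetilde U$ and $\lambda\in\Gamma$ with $|\lambda|\leq R\le N$, Taylor's formula gives
\begin{equation}\label{taylor}
P(l+2\pi i\lambda,1/N)=N^{-a}\Bigl(p_a(l+2\pi i\lambda)+O(R^{a+1}/N)\Bigr)\ .
\end{equation}

The $\Gamma$-translates of $p_a$ span a finite dimensional space $\mathcal E$ of holomorphic functions on $\Cc$. The supremum on $\widetilde U$ is a norm on $\mathcal E$, since $\Cc$ is connected. Translation by $2\pi i\lambda$ acts on $\mathcal E$ by a matrix whose entries are polynomials of degree at most $a$ in $\lambda$. Applying this to $-\lambda$ we get
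$$\|p_a(\,\cdot+2\pi i\lambda)\|\geq cR^{-a}\qquad(|\lambda|\leq R)\ .$$
Next we apply fact (P1) of \S\ref{psh} to the functions $\log|p|$, with $p\in\mathcal E$ of norm $1$. It gives $\alpha>0$ such that $\{l\in\widetilde U:|p(l)|<\tau\}$ has measure at most $C\tau^\alpha$ for all such $p$ and all $\tau>0$.

Take $\tau=R^{-(s+1)/\alpha}$. There are $O(R^s)$ vectors $\lambda$ with $|\lambda|\leq R$. So outside a subset of $\widetilde U$ of measure $O(1/R)$ we have
$$|p_a(l+2\pi i\lambda)|\geq c\,R^{-a-(s+1)/\alpha}\qquad\mbox{for all }|\lambda|\leq R\ .$$
If $\delta_0$ is small enough, this dominates the error in (\ref{taylor}), and then $|P(l+2\pi i\lambda,1/N)|\geq N^{-C}$. Let $E_N$ be the projection of the set where this holds for all the leading coefficients.

Fix $l\in\widetilde U$ over $E_N$ and write $f(\lambda)=|\Hh_N(l+2\pi i\lambda)|$. Suppose that $sr<|\lambda|\leq R$. Some coordinate of $\lambda$ exceeds $r$ in absolute value. So there is $\nu=\pm\lambda_k$ with $|\lambda-j\nu|=|\lambda|-j$ for $0\leq j\leq r$. Let $r'\leq r$ be the order of the relation (\ref{receq}) for $\nu$. We use this relation at the point $l+2\pi i(\lambda-r'\nu)$ of $\Cc$. By Lemma~\ref{basic}(c) it yields
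$$f(\lambda)\leq N^{C}\sum_{j=1}^{r'}f(\lambda-j\nu)\ .$$
By induction on $|\lambda|$ we obtain $f(\lambda)\leq N^{C|\lambda|}e^{\beta_N}$, with a larger $C$. \fin

\section{Plurisubharmonic functions}\label{psh}

We need three classical facts.

\medskip

\noindent{\bf (P1)} \cite{Ho1,Ho2} Consider a family of psh functions on a connected complex manifold. Assume that it is locally uniformly bounded from above, and that the maxima on a fixed compact set are bounded from below. Then it is relatively compact in $L^1_{loc}$. Moreover, for every compact set $K$ there is $\alpha>0$ such that $\int_Ke^{-\alpha f}$ is bounded on the family.

\smallskip

\noindent{\bf (P2)} \cite{BT} Let $f$ be the upper limit of a sequence of psh functions which is locally uniformly bounded from above. Then $f$ coincides with its upper semicontinuous regularization $f^*$ outside a pluripolar set, and $f^*$ is psh.

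\smallskip

\noindent{\bf (P3)} \cite{Ti,GZ} Let $(\bar X,\kappa)$ be a connected compact K\"ahler manifold, and $\mu$ a smooth positive probability measure on it. The $\kappa$-psh functions $f$ with $\sup f=0$ form a compact subset of $L^1(\mu)$. There is $\alpha>0$ such that $\int e^{-\alpha f}d\mu$ is bounded on this subset.

\medskip

\noindent Let $X$ be a connected, smooth, quasi-projective variety, let $f_1,\dots,f_k$ be regular functions on it, and put $\varphi=\frac12\log(1+\sum|f_j|^2)$. The weight (\ref{weight}) is of this form. Choose a smooth projective variety $\bar X\supset X$ on which $[1:f_1:\dots:f_k]$ is a morphism. Then $dd^c\varphi$ extends to a smooth form on $\bar X$, bounded above by some K\"ahler form $\kappa$.

Let $h\not\equiv-\infty$ be psh on $X$, and suppose that $m(h)=\sup_X(h-\varphi)$ is finite. Then $h-\varphi-m(h)$ is $\kappa$-psh and bounded above on $X$. So it extends to a $\kappa$-psh function on $\bar X$ with supremum $0$. By (P3),
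\begin{equation}\label{tian}
\int_Xe^{-\alpha(h-\varphi-m(h))}\,d\mu\leq C\ ,
\end{equation}
where $\alpha$ and $C$ do not depend on $h$. The next lemma is the quantitative Liouville theorem that we shall use.

\begin{lem}\label{liouville}
Let $U\subset X$ be compact, $\varphi_0=\max_U\varphi$, and $c>0$. There is $C$ with the following property. Let $R>\varphi_0$, and let $f$ be psh on $X$. Assume that $f\leq1$ on $\{\varphi<R\}$, and that $f\leq0$ on a set $E\subset U$ with $\mu(E)\geq c$. Then
$$f\leq\frac{\varphi+C}{R-\varphi_0}\qquad\mbox{on }\{\varphi<R\}\ .$$
\end{lem}

\Proof Define
$$h=\max\bigl((R-\varphi_0)f,\ \varphi-\varphi_0\bigr)\ \mbox{ on }\{\varphi<R\}\ ,\qquad h=\varphi-\varphi_0\ \mbox{ elsewhere.}$$
Since $(R-\varphi_0)f\leq R-\varphi_0$ on $\{\varphi<R\}$, the two definitions glue to a psh function, and $m(h)$ is finite. On $E$ we have $h\leq0\leq\varphi$. So the integrand in (\ref{tian}) is at least $e^{\alpha m(h)}$ on $E$. This bounds $m(h)$ by a constant $C$ which depends only on $c$ and on $(X,\varphi)$. Hence $(R-\varphi_0)f\leq h\leq\varphi+C$ on $\{\varphi<R\}$. \fin

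\section{Semi-classical rigidity}\label{rig}

\noindent{\it Proof of Th.~\ref{main} (1)--(3).} Let $\beta_N$ be as in (\ref{beta}), and set $\gamma_N=\beta_N/N$. This sequence is bounded from above by Lemma~\ref{basic}(b). We may discard the $N$ with $\beta_N=-\infty$. Put
$$R=N^{\delta_0}\ ,\qquad D=N+|\beta_N|\ ,\qquad \theta=C_1D/R^2\ ,$$
where the constant $C_1$ is chosen below.

\medskip

\noindent{\bf Pushing down.} For $l\in\mc^{2n}$ let $l^2$ be the sum of the squares of its coordinates, so that ${\rm Re}\,(l^2)=|{\rm Re}\,l|^2-|{\rm Im}\,l|^2$. For $x\in X$ define
$$\Phi(x)=\sup_{l\in\pi^{-1}(x)}\Bigl(F_N(l)+\theta\,{\rm Re}\,(l^2)\Bigr)\ .$$
Over a small ball of $X$, each sheet contributes a psh function, since ${\rm Re}\,(l^2)$ is pluriharmonic. By Lemma~\ref{basic}(b) these functions tend uniformly to $-\infty$ as the sheet goes to infinity. Thus $\max(\Phi,-A)$ is locally a finite maximum of psh functions, for every $A$. Letting $A\to\infty$ we see that $\Phi$ is psh on $X$.

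We bound $\Phi$ on two sets. On $\{\varphi<R\}$ we have $|{\rm Re}\,l|\leq CR$. So Lemma~\ref{basic}(b) gives
\begin{equation}\label{large}
\Phi\leq C(N+R)+C\theta R^2\leq C_2D\ .
\end{equation}

Now let $x\in E_N$. The points of $\pi^{-1}(x)$ are the $l+2\pi i\lambda$, with $l\in\widetilde U$ fixed and $\lambda\in\Gamma$. If $|\lambda|\leq R$, then by Prop.~\ref{propagate} the corresponding term is at most $\beta_N+CR\log N+C\theta$. If $|\lambda|>R$ and $N$ is large, then $|{\rm Im}\,(l+2\pi i\lambda)|^2\geq cR^2$. The corresponding term is then at most
$$CN+C\theta-cC_1D\ .$$
The constants $C,c$ here do not depend on $C_1$. We fix $C_1$ so large that $CN-cC_1D\leq-D\leq\beta_N$. Since $\delta_0<1/3$, we have $R\log N\leq D/R$ for large $N$. Altogether,
\begin{equation}\label{small}
\Phi\leq\beta_N+C_3D/R\qquad\mbox{on }E_N\ .
\end{equation}

\medskip

\noindent{\bf The upper bound.} By (\ref{large}) and (\ref{small}), Lemma~\ref{liouville} applies to
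$$f=\frac{\Phi-\beta_N-C_3D/R}{(C_2+1)D}\ .$$
So on each compact subset of $X$ we have $\Phi\leq\beta_N+CD/R$ for large $N$. On a compact set $K\subset\Cc$ the term $\theta\,{\rm Re}\,(l^2)$ is $O(D/R^2)$. Hence
\begin{equation}\label{upper}
F_N\leq\beta_N+C_K\,D/R\qquad\mbox{on }K\ ,
\end{equation}
for all large $N$. Since $D/(NR)=N^{-\delta_0}(1+|\gamma_N|)$, this proves (1) for any $\delta<\delta_0$.

\medskip

\noindent{\bf The lower bound.} Consider the psh functions $f_N=(F_N-\beta_N)R/D$ on the connected manifold $\Cc$. By (\ref{upper}) they are locally uniformly bounded from above, and $\max_{K_0}f_N=0$. By (P1), for each compact set $K$ there is $\alpha>0$ such that
$$\mbox{meas}\,\bigl\{l\in K:f_N(l)<-(2/\alpha)\log N\bigr\}\leq CN^{-2}\ .$$
By the Borel--Cantelli lemma, for almost every $l\in K$ and all large $N$,
$$F_N(l)\geq\beta_N-(2/\alpha)(\log N)\,D/R\ .$$
Exhausting $\Cc$ by compact sets, we obtain (2) for any $\delta<\delta_0$.

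\medskip

\noindent{\bf The limit.} Let $\gamma=\limsup_{N\in I}\gamma_N$ and $f=\limsup_{N\in I}F_N/N$. By (1) we have $f\leq\gamma$ everywhere, and by (2) we have $f=\gamma$ almost everywhere. So $f^*\equiv\gamma$, and (3) follows from (P2). \fin

\noindent It remains to compare the branches over the geometric component. This is the only place where the topological invariance of the cusped QHI is used.

Let $\Ss\subset\mz^{2n}$ be the lattice of solutions of the homogeneous edge relations. The group $\pi i\Ss$ acts simply transitively on the fibres of $\Gg\to G(T)$. A system $l$ has a boundary weight $h_l\in H^1(\partial M;\mc)$, whose values are logarithmic holonomies of peripheral curves. We have $h_{l+\pi i\lambda}=h_l+\pi i\,\partial\lambda$ for a homomorphism $\partial:\Ss\to H^1(\partial M;\mz)$. The invariance theorem (\cite{BB5,BB6}; see \cite{BBA} for a survey) implies that over the geometric component
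\begin{equation}\label{inv}
|\Hh_N(l+2\pi i\lambda)|=|\Hh_N(l)|\qquad\mbox{if }\lambda\in\Ss\mbox{ and }\partial\lambda=0\ .
\end{equation}
Indeed, such a translation changes neither $\rho$, nor the boundary weight, nor the parities of the $d^j_k$.

\medskip

\noindent{\it End of the proof of Th.~\ref{main}.} Let $X$ be the geometric component. The group $\pi i\Ss$ permutes the branches transitively, and $2\pi i\Gamma$ is the stabilizer of each of them. By (\ref{inv}), two branches which differ by an element of $2\pi i\ker\partial$ may be given the same sequence $\gamma_N$. So it suffices to show that $\partial\Gamma$ has finite index in $H^1(\partial M;\mz)$.

If not, there is a non-zero $\eta\in H_1(\partial M;\mz)$ on which $\partial\Gamma$ vanishes. Then $h_l(\eta)$ is a single-valued holomorphic function on $X$. The function $e^{2h_l(\eta)}$ is a monomial in the shapes. For every $k\geq1$ it has a single-valued $k$-th root on $X$, so the orders of its zeros and poles along $\bar X\setminus X$ are divisible by $k$. Hence it is constant.

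On the other hand, write $\eta=\sum(a_jm_j+b_jm_j')$, where $m_j,m_j'$ are bases of the homology of the cusps. Near the complete structure, the logarithmic holonomies $\xi_j$ of the $m_j$ are local coordinates on the space of deformations. The logarithmic holonomy of $m_j'$ has differential $\tau_j\,d\xi_j$ at the origin, where the cusp modulus $\tau_j$ is not real \cite{NZ}. So $h_l(\eta)$ has differential $\sum(a_j+b_j\tau_j)\,d\xi_j\neq0$, a contradiction. \fin

\section{Closed triples}\label{clo}

Fix a quasi-regular, branched, distinguished triangulation of $(W,L)$ with $v$ vertices, and an integral charge \cite{BB1}. A maximal tree identifies the variety of $G$-valued $1$-cocycles with ${\rm Hom}(\pi_1(W),G)\times G^{v-1}$, the second factor recording changes of gauge.

The state sum is defined on a Zariski open set $\Omega$ of cocycles. For $G=B$ these are the full cocycles, whose upper entries $x(e)$ are non-zero. For $G=PSL(2,\mc)$ they are the cocycles which give non-degenerate shape parameters. Every edge has distinct end-points, so $\Omega$ meets each fibre $\{\rho\}\times G^{v-1}$. By the invariance theorems of \cite{BB1,BB3,BB4}, the function $|H_N|$ on $\Omega$ depends only on the conjugacy class of $\rho$.

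Locally on $\Omega$, $|H_N|$ is the modulus of a holomorphic function. Let $\varphi$ be the weight (\ref{weight}); when $G=B$ we add the $|x(e)|^{\pm2}$ to the sum under the logarithm. The estimates of the Appendix give
\begin{equation}\label{closedbound}
\log|H_N|\leq C_0(N+\varphi)\ ,
\end{equation}
with $C_0$ independent of $N$. The point is that the coefficient of $\varphi$ does not grow with $N$.

\medskip

\noindent{\it Proof of Th.~\ref{closed}.} Let $X$ be a resolution of singularities of $\Omega\cap(R\times G^{v-1})$. If $H_N$ vanishes on $X$ put $h_N=0$. Otherwise put
$$\log h_N=\sup_X\bigl(\log|H_N|-C_0\varphi\bigr)\ ,$$
which is finite by (\ref{closedbound}). Every $\rho\in R$ comes from some $x\in X$, so (1) holds with $C(\rho)=e^{C_0\varphi(x)}$.

Apply (\ref{tian}) to $h=C_0^{-1}\log|H_N|$, and recall that $\varphi\geq0$. We find that the set where $|H_N|<N^{-A}h_N$ has measure at most $CN^{-2}$, for $A=2C_0/\alpha$. The Borel--Cantelli lemma and Fubini's theorem give (2).

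For (3), let $\gamma=\limsup N^{-1}\log h_N$. By (1) we may assume that $\gamma>-\infty$, and it suffices to prove the lower bound. Pass to a subsequence along which $N^{-1}\log h_N\to\gamma$. The functions
$$g_N=C_0^{-1}\bigl(\log|H_N|-\log h_N\bigr)-\varphi$$
extend to $\kappa$-psh functions on $\bar X$ with supremum $0$. Let $Z_N\subset X$ be the zero divisor of $H_N$. By the Poincar\'e--Lelong formula, the positive current $\kappa+dd^cg_N$ dominates $C_0^{-1}[Z_N]$ on $X$. Its total mass does not depend on $N$. So the $Z_N$ have bounded volume.

By Bishop's theorems \cite{Bi}, the closures of the $Z_N$ in $\bar X$ are analytic, and along a further subsequence they converge in the Hausdorff sense to a proper analytic subset $Z$, possibly empty. By Chow's theorem $Z$ is algebraic.

Let $x\in X\setminus Z$. On a fixed ball about $x$, the functions $\log|H_N|-\log h_N$ are pluriharmonic for large $N$. By (P3) they are bounded in $L^1$ on this ball. By the mean value property they are bounded at $x$. Hence $N^{-1}\log|H_N(x)|\to\gamma$ along the subsequence.

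Thus the exceptional cocycles lie in a proper closed subvariety $Z'$ of $R\times G^{v-1}$. An exceptional $\rho$ satisfies $\{\rho\}\times G^{v-1}\subset Z'$, and this condition defines a proper algebraic subset of $R$. \fin

\noindent In particular, Kashaev's invariant of $(W,L)$, which is the value at the trivial bundle, is $O(h_N)$ for every component $R$ through the trivial representation. For $G=B$ there is also an exact statement. It sharpens the projective invariance proved in \cite[\S 6]{BB1} by a limiting argument.

\begin{prop}\label{borel}
For $G=B$, the invariant $K_N(W,L,\rho)$ depends only on the diagonal part of $\rho$. In particular, for a $Par(B)$-bundle it equals its value at the trivial bundle.
\end{prop}

\Proof Given $\rho_0$, choose a gauge in which its cocycle is full. The same gauge works for all nearby $\rho$, so $K_N$ is continuous on ${\rm Hom}(\pi_1(W),B)$. It is also invariant under conjugation. Conjugating $\rho$ by ${\rm diag}(s,s^{-1})$ multiplies its upper entries by $s^2$. Let $s\to0$. \fin

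\section{On the volume conjecture}\label{volconj}

The hyperbolic-like triples of \cite{BB1} carry $Par(B)$-bundles. By Prop.~\ref{borel}, the limit considered in \cite[Conj.~1.4]{BB1} cannot depend on the bundle. For cusped manifolds we have the following.

\begin{cor}
Let $M$ be any cusped manifold, and $\Cc$ any branch over the geometric component. For almost every $l\in\Cc$, with holonomy $\rho$, we have $2\pi\Hh_\infty(l)\neq\pm{\rm Vol}(\rho)$.
\end{cor}

\Proof By Th.~\ref{main}(3), $\Hh_\infty$ is almost everywhere constant on $\Cc$. The volume is a sum of Bloch--Wigner dilogarithms of the shapes, so it is real analytic. It is not constant, since it has a strict local maximum at the complete structure \cite{NZ}. Hence its level sets have measure zero. \fin

\noindent So the growth rate does not measure the volume of the scissors congruence class of $\rho$. The natural candidate, in view of \cite{BBA}, is the volume of $M$ itself, on the branches with a suitable parity. Rigidity reduces this conjecture to estimates at special points, which may be chosen freely.

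\begin{cor}
Let $\Cc$ be a branch and $V$ a real number.

\smallskip
\noindent {\rm (a)} If $\liminf N^{-1}\log|\Hh_N|\geq V$ at one point of $\Cc$, then the same holds at almost every point.

\smallskip
\noindent {\rm (b)} If $\Hh_\infty\leq V$ on a non-pluripolar subset of $\Cc$, then the same holds at every point.

\smallskip
\noindent {\rm (c)} If $N^{-1}\log|\Hh_N|$ converges on a set of positive measure, then it converges at almost every point, and always to the same limit.
\end{cor}

\Proof For (a), Th.~\ref{main}(1) gives $\liminf\gamma_N\geq V$, and we apply Th.~\ref{main}(2). For (b), Th.~\ref{main}(3) gives $\limsup\gamma_N\leq V$, and then the inequality at every point. For (c), parts (1) and (2) at one point of the given set show that $\gamma_N$ converges in $[-\infty,+\infty)$. The same two parts then give the claim. \fin

\noindent For a one-cusped manifold, an arc is enough in (b). With $V={\rm Vol}(M)/2\pi$, the hypotheses of (a) and (b) together give the volume conjecture at almost every holonomy. We have not verified these hypotheses for a general manifold.

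\bigskip

\noindent {\bf \Large Appendix: quantum data}

\bigskip

\noindent{\bf The tensors.} We recall the formulas of \cite{BB4,BB5}. Let $\delta$ be the $N$-periodic Kronecker symbol, and put
$$g(u)=\prod_{k=1}^{N-1}(1-u\zeta^{-k})^{k/N}\ ,\qquad [u]=\frac{1-u^N}{N(1-u)}\ .$$
One has $|g(1)|=\sqrt N$. Write $u=\bw_0$ and $v=\bw_1^{-1}$. A tetrahedron whose faces carry the states $i,j,k,l\in\mz/N$ contributes
$$\frac{g(u)}{g(1)}\ q^{2kj+k^2}\,\delta(i+j-l)\,\omega(u,v|i-k)\qquad\mbox{if }*=1\ ,$$
$$\frac{[u]\,g(1)}{g(u)}\ q^{-2kj-k^2}\,\frac{\delta(i+j-l)}{\omega(u/\zeta,v|i-k)}\qquad\mbox{if }*=-1\ .$$
Both are multiplied by $(\bw_0^{-c_1}\bw_1^{c_0})^m$, where $c_0,c_1$ are the charges. A face at which the local branchings do not match contributes a product of matrices with entries $N^{-1/2}q^{\pm2ij}$ or $q^{\pm i^2}\delta(i+j)$, up to constants of modulus one. The state sum is the total contraction of these tensors.

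For each tetrahedron we introduce a variable $x$ and a factor $\delta(x-i+k)$. We then write every Kronecker symbol as $\delta(y)=N^{-1}\sum_zq^{2yz}$. This gives (\ref{statesum}). The factor $A_N$ is the product of a fixed power of $N$, a constant of modulus one, the charge factors, and the scalars $g(u_j)/g(1)$ or $[u_j]g(1)/g(u_j)$.

\medskip

\noindent{\it Proof of Lemma~\ref{basic}.} (a) Since $u^N=w_0\neq1$, no factor $1-u\zeta^k$ vanishes. So $\log|A_N|$ is pluriharmonic, and the sum in (\ref{statesum}) is holomorphic.

\smallskip

\noindent (b) Put $b=2\max(1,|u|)$, so that $b^N=2^N\max(1,|w_0|)$. Each factor $|1-u\zeta^k|$ is at most $b$, and the product of all $N$ of them is $|1-w_0|$. Hence for any exponents $t_k\in[0,1]$,
$$|1-w_0|\,b^{-N}\leq\prod_{k\in\mz/N}|1-u\zeta^k|^{t_k}\leq b^N\ .$$
Also $|v|^{\pm x}\leq e^{\varphi}$ for $0\leq x<N$, and $|1-w_0|^{\pm1}\leq e^\varphi$. It follows that $|g(u)|^{\pm1}$ and $|\omega_j(x)|^{\pm1}$ are at most $2^Ne^{C\varphi}$. The quantity $|[u]|$ and the moduli of the charge factors are at most $e^{C\varphi}$. There are $N^d$ terms, and (b) follows.

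The state sums of closed triples are built from the same cyclic dilogarithms. For $G=B$ their arguments are shifted by the charges, and they contain further monomials in the $x(e)^{1/N}$ with exponents $O(N)$ \cite{BB1}. So the same estimates give (\ref{closedbound}).

\smallskip

\noindent (c) The translation by $2\pi i(a,b)$ replaces $(u,v)$ by $(\zeta^au,\zeta^{-b}v)$. It does not change the moduli of the charge factors. From the definitions,
$$\omega(\zeta^au,\zeta^{-b}v|x)=\zeta^{-bx}\,\frac{\omega(u,v|x+a)}{\omega(u,v|a)}\ ,$$
$$\left|\frac{g(\zeta u)}{g(u)}\right|=\frac{|v|}{|1-u\zeta|}=|\omega(u,v|1)|\ ,\qquad
\left|\frac{[\zeta u]\,g(u)}{[u]\,g(\zeta u)}\right|=\frac{|1-u|}{|v|}=\frac1{|\omega(u/\zeta,v|1)|}\ .$$
Iterating the last two identities, we see that the scalar factor of $\Delta^j$ is multiplied in modulus by $|\omega_j(a_j)|^{*_j}$. By the first identity, the function $\omega_j(x)^{*_j}$ is replaced by
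$$\zeta^{-*_jb_jx}\,\omega_j(x+a_j)^{*_j}\,\omega_j(a_j)^{-*_j}\ .$$
The factors $\omega_j(a_j)^{\pm*_j}$ cancel in modulus, which proves (c). \fin

\end{document}
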